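\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PR{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\VV{\mathcal{V}}
\def\EE{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\title[Components of splitting loci]{Components of Splitting Loci for Curves in $\mathbb{P}^2$ and in Hirzebruch Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that on a general plane curve, in any characteristic, the line bundles with a given splitting type form an irreducible variety. H. Larson and S. Vemulapalli found the dimension of these loci and left their irreducibility open. The result is a special case of a theorem on general curves in Hirzebruch surfaces, where we describe all the components and show that their number is a multinomial coefficient. For a general plane curve we also prove that the Betti strata of the Picard variety are irreducible, and we compute their dimensions.
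\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of arbitrary characteristic, $C$ a smooth projective curve of genus $g$ over $K$, and $\pi:C\to\PR^1$ a morphism of degree $n$. The direct image of a line bundle $L$ on $C$ is isomorphic to $\OO(e):=\OO(e_1)\oplus\dots\oplus\OO(e_n)$ for a unique sequence $e_1\le\dots\le e_n$, the splitting type of $L$. The sets
\[U^e(C):=\{L\in\Pic(C)~:~\pi_*L\cong\OO(e)\}\]
are locally closed, and they are called splitting loci. Every Brill--Noether variety
\[W^r_d(C):=\{L\in\Pic^d(C)~:~h^0(L)\ge r+1\}\]
is a union of splitting loci. If $C$ is a plane curve and $\pi$ is the projection from a point outside $C$, then the splitting type carries the same information as the function $j\mapsto h^0(L(j))$. In particular it does not depend on the center of projection.

For a general curve of genus $g$, the varieties $W^r_d(C)$ of positive dimension are irreducible by a theorem of W. Fulton and R. Lazarsfeld \cite{FL}. For a general cover of $\PR^1$, the corresponding statement on splitting loci is due to E. Larson, H. Larson and I. Vogt \cite{LLV}. Neither result applies to plane curves of large degree. For these, Max Noether's theorem tells when $W^r_d(C)$ is not empty (see \cite{Ha}), and L. Chiantini and J. Migliore \cite{CM} determined the degree matrices of the determinantal representations of a general curve. C. Nollau \cite{No} found the dimension of the nonempty splitting loci of a general spectral curve. H. Larson and S. Vemulapalli \cite{LV} determined which splitting loci of a general curve in $\PR^2$ or in a Hirzebruch surface are nonempty, computed their dimension, and proved their smoothness in characteristic zero. Irreducibility remained open: as observed in \cite[Remark 1.3]{LV}, their method shows only that the monodromy permutes the components transitively. We refer to \cite[Section 3]{Vo} for a recent survey.

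The aim of this paper is to determine these components. We show in Theorem \ref{plane} that \emph{every nonempty splitting locus of a general plane curve is reduced and irreducible}. It follows that each irreducible component of $W^r_d(C)$ is the closure of a whole splitting locus.

For a curve in a Hirzebruch surface one prescribes, following \cite{LV}, the splitting types of both $L$ and $L(\Delta)$, where $\Delta$ is the divisor cut by the directrix. These loci can be reducible. Our main result (Theorem \ref{main}) says that for a general curve their components are disjoint, and that they correspond bijectively to the decompositions of $\Delta$ into divisors of certain explicit degrees.

The proof uses no degeneration. By a parametrization of M. Wood \cite{Wo}, the loci are quotients of the fibers of a determinant map defined on a vector space. The components of the generic fiber of such a map are controlled by the field of definition of any one of its points. We construct a point from a divisor supported on $\Delta$ and on some fibers of $\pi$. In the plane this divisor is a set of points placed on lines, of the kind used by A. Geramita, P. Maroscia and L. Roberts \cite{GMR} to realize Hilbert functions.

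Section 2 fixes the notation and Section 3 contains the proof. In Section 4 we combine the theorem with the dimension formula, and Section 5 gives three examples. The last of them shows that the theorem fails for some special smooth curves in Hirzebruch surfaces. We do not know whether it can fail for a smooth complex plane curve. Plane curves are treated in Section 6, where we also answer a question on plane septics from \cite[Example 1.2]{LV}.

In the last section we fix the graded Betti numbers of $L$. We prove that these smaller strata are irreducible as well, and that their codimension is given by the formula which holds for Betti strata of points in $\PR^2$ by A. Iarrobino \cite{Ia} and A. Constantinescu \cite{Co}.

\section{Preliminaries}

Fix integers $n\ge2$, $m\ge0$ and $\delta\ge0$ with $m+\delta>0$. Let $\gamma:\FF_m\to\PR^1$ be the Hirzebruch surface, $\Phi$ the class of a fiber, $D$ a fixed section with $D^2=-m$, and $H=D+m\Phi$. Let $u$ be an equation of $D$, let $v$ be a section of $\OO(H)$ with no zeros on $D$, and put $y=v/u$. We choose an affine coordinate $x$ on $\PR^1$ and identify $H^0(\OO_{\PR^1}(a))$ with the space $K[x]_{\le a}$ of polynomials of degree at most $a$.

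Denote by $Y$ the vector space $H^0(\OO(nH+\delta\Phi))$. We write its elements $\sum c_iu^iv^{n-i}$ as
\[F=c_0(x)y^n+c_1(x)y^{n-1}+\dots+c_n(x),\qquad \deg c_i\le\delta+im.\]
A general $F\in Y$ defines a smooth irreducible curve $C$. For any such curve, $\pi=\gamma|_C$ has degree $n$. It maps $\Delta:=C\cap D$ isomorphically onto the divisor of zeros of $c_0\in H^0(\OO(\delta))$. For nondecreasing sequences $e$ and $f$ we set
\[U^{e,f}(C):=\{L\in\Pic(C)~:~\pi_*L\cong\OO(e),~\pi_*L(\Delta)\cong\OO(f)\},\]
with the scheme structure used in \cite{LV}. Define
\[\delta_i:=f_i-e_i\quad(1\le i\le n),\qquad \varepsilon_i:=f_i-e_{i+1}+m\quad(1\le i<n).\]
We call $(e,f)$ \emph{admissible} if all these numbers are nonnegative and $\sum\delta_i=\delta$. By \cite[Theorem 1.5]{LV}, the locus $U^{e,f}(C)$ is empty for every other pair. From now on $(e,f)$ is admissible. Up to adding a common constant to all entries there are only finitely many such pairs, so the word ``general'' may be understood uniformly in $(e,f)$.

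Let $X$ be the vector space of pairs $(A,B)$ of $n\times n$ matrices over $K[x]$ such that
\begin{equation}\label{deg}
\deg A_{ij}\le f_i-e_j,\qquad \deg B_{ij}\le f_i-e_j+m.
\end{equation}
An entry with a negative bound is zero. We will study the map
\[\psi:X\longrightarrow Y,\qquad \psi(A,B):=\det(yA+B),\]
and its fibers $X_F:=\psi^{-1}(F)$. The smooth connected group $G=(\Aut\OO(e)\times\Aut\OO(f))/K^*$ acts on $X$ by column and row operations. For $L\in U^{e,f}(C)$, multiplication by $u$ and by $-v$ gives maps
\begin{equation}\label{AB}
A:\pi_*L\longrightarrow\pi_*L(\Delta),\qquad B:\pi_*L\longrightarrow\pi_*L(\Delta)\otimes\OO(m).
\end{equation}
After choosing splittings of the two bundles we obtain an element of $X$. We will use Wood's parametrization in the following form.

\begin{theorem}[{\cite{Wo}, \cite[Section 2]{LV}}]\label{wood}
Let $F\in Y$ define a smooth irreducible curve $C$. Then $\psi^{-1}(K^*F)$ is a $G$-torsor over $U^{e,f}(C)$, whose fiber over $L$ consists of the pairs obtained from \eqref{AB}.
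\end{theorem}

Rescaling the first rows of $A$ and $B$ identifies $\psi^{-1}(K^*F)$ with $K^*\times X_F$. Therefore $X_F$ and $U^{e,f}(C)$ have the same number of irreducible components, and one is reduced if and only if the other is.

Cut the set $\{1,\dots,n\}$ between $i$ and $i+1$ whenever $f_i<e_{i+1}$. We call the resulting intervals $I_1,\dots,I_s$ the \emph{blocks} of $(e,f)$, and we put
\[d_b:=\sum_{i\in I_b}\delta_i,\qquad \mu(e,f):=\frac{\delta!}{d_1!\cdots d_s!}.\]
By \eqref{deg}, the matrix $A$ is block lower triangular. If $A_1,\dots,A_s$ are its diagonal blocks and $(A,B)\in X_F$, then $c_0=\det A_1\cdots\det A_s$, with $\det A_b\in H^0(\OO(d_b))$. This gives a decomposition
\begin{equation}\label{dec}
\Delta=\Delta^1+\dots+\Delta^s,\qquad \Delta^b\ge0,\quad\deg\Delta^b=d_b.
\end{equation}
At a cut we have $e_i<e_{i+1}$ and $f_i<f_{i+1}$, so $G$ acts by block lower triangular matrices. Hence \eqref{dec} depends only on the line bundle $L$, and we denote it by $\sigma(L)$. The divisors $\Delta^b$ vary algebraically in a finite set, so $\sigma$ is locally constant on $U^{e,f}(C)$.

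We close the section with a standard fact on generic fibers.

\begin{lemma}\label{point}
Let $h:V\to W$ be a morphism of irreducible varieties over $K$, with $V$ smooth. Let $\Lambda$ be a field containing $k=K(W)$, and assume that $\Spec\Lambda\to W$ lifts to $V$. Then $h$ is dominant. If $k'$ denotes the separable closure of $k$ in $K(V)$, we have:
\begin{itemize}
\item[\textup{1.}] The field $k'$ embeds in $\Lambda$ over $k$.
\item[\textup{2.}] The general fiber of $h$ has exactly $[k':k]$ irreducible components.
\item[\textup{3.}] If $\Lambda$ is separable over $k$, the general fiber of $h$ is reduced.
\end{itemize}
\end{lemma}
\begin{proof}
The lift gives a point $p$ of the generic fiber $V_k$, which is a regular integral $k$-scheme with function field $K(V)$. The elements of $k'$ are integral over $k$, so they lie in the normal local ring at $p$. Evaluating at $p$ proves 1. The geometric generic fiber has $[k':k]$ irreducible components by \cite[4.5]{EGA}. If $\Lambda$ is separable over $k$, then $p$ is a regular point with separable residue field, hence a smooth point of $V_k$. An integral $k$-scheme with a smooth point is geometrically reduced. Both properties pass to the general fiber by \cite[9.7.7 and 9.7.8]{EGA}.
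\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Let $(e,f)$ be admissible and let $C\subset\FF_m$ be a general curve of class $nH+\delta\Phi$. Then $U^{e,f}(C)$ is reduced, and for every decomposition \eqref{dec} the corresponding fiber of $\sigma$ is nonempty and irreducible. Thus $U^{e,f}(C)$ is a disjoint union of exactly
\[\mu(e,f)=\frac{\delta!}{d_1!\cdots d_s!}\]
irreducible varieties. In particular, it is irreducible if $m=0$ or $\delta\le1$.
\end{theorem}

For the last sentence, note that there is only one block when $m=0$. Consider the linear subspace
\[X^0:=\{(A,B)\in X~:~A_{ij}=0\textup{ for }j>i,~~B_{ij}=0\textup{ for }j>i+1\},\]
and put $N=\varepsilon_1+\dots+\varepsilon_{n-1}$. Let $\Lambda\supset K$ be a field. We say that $F\in Y\otimes\Lambda$ is \emph{split} over $\Lambda$ if $c_0$ has $\delta$ distinct roots in $\Lambda$, and there are $N$ distinct elements $t\in\Lambda$ such that $c_0(t)\ne0$ and $F(t,y)$ is a product of linear factors in $\Lambda[y]$.

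Let $k=K(Y)$, and let $k_0$ be the splitting field over $k$ of the coefficient $c_0$ of the generic equation. The theorem will follow from three statements:
\begin{enumerate}
\item A split equation of a smooth geometrically irreducible curve over $\Lambda$ lies in $\psi(X^0\otimes\Lambda)$.
\item The generic equation is split over a regular extension of $k_0$.
\item The Galois group of $\det A$ over $K(X)$ is $S_{d_1}\times\dots\times S_{d_s}$.
\end{enumerate}
Recall that a field extension is regular if it is separable and the small field is algebraically closed in the large one.

\subsection{Proof of 1}
We prove a more precise statement.

\begin{proposition}\label{constr}
Let $F\in Y\otimes\Lambda$ be split, and assume that it defines a smooth geometrically irreducible curve $C$. Write $\Delta=\Delta_1+\dots+\Delta_n$ with $\Delta_i$ effective of degree $\delta_i$. Then there is a line bundle $L$ on $C$ with $\pi_*L\cong\OO(e)$ and $\pi_*L(\Delta)\cong\OO(f)$ such that, for suitable splittings, the pair \eqref{AB} lies in $X^0\otimes\Lambda$, we have $\psi(A,B)=F$, and the divisor of $A_{ii}$ is $\pi(\Delta_i)$ for every $i$.
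\end{proposition}
\begin{proof}
Divide the $N$ given elements of $\Lambda$ into sets $T_1,\dots,T_{n-1}$, with $\varepsilon_j$ elements in $T_j$. For $t\in T_j$ choose a monic factor $q_t(y)$ of $F(t,y)$ of degree $n-j$. The equations $x-t=q_t(y)=0$ define a divisor $Z_t$ on $C$, contained in the fiber over $t$. We set
\begin{equation}\label{L}
Z:=\sum_{j=1}^n j\Delta_j+\sum_t Z_t,\qquad L:=\OO_C\big((n-1)H+(\delta+e_1)\Phi-Z\big).
\end{equation}

The line bundle $\OO((n-1)H-C)$ has degree $-1$ on the fibers of $\gamma$, so its direct images vanish. Therefore
\[\VV:=\pi_*\OO_C((n-1)H)=\gamma_*\OO((n-1)H)=\bigoplus_{i=1}^n\OO((i-1)m)\,u^{i-1}v^{n-i}.\]
Let $\VV_i$ be the sum of the summands of index at least $i$, and $\VV_{n+1}=0$. The local sections of $\VV_i$ are the polynomials of degree at most $n-i$ in $y$. Put
\[\EE:=\pi_*\OO_C((n-1)H-Z),\qquad \EE':=\pi_*\OO_C((n-1)H-Z+\Delta).\]
As $Z\ge\Delta$, we have $\EE\subset\EE'\subset\VV$. The intersections $\EE_i=\EE\cap\VV_i$ and $\EE'_i=\EE'\cap\VV_i$ form complete flags of subbundles of $\EE$ and $\EE'$.

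Fix a point of $\PR^1$. Let $\ell_i$ be the length, at this point, of the image of $\VV_i$ in $\VV/\EE\cong\pi_*\OO_Z$. Then the inclusion
\[\EE_i/\EE_{i+1}\hookrightarrow\VV_i/\VV_{i+1}=\OO((i-1)m)\]
vanishes there to order $\ell_i-\ell_{i+1}$. The fibers which meet $Z$ are of two types.

\noindent{\bf Type 1}: the fiber over $t\in T_j$. Here $\OO_Z=\Lambda[y]/(q_t)$, so $\ell_i=\min\{n-i+1,\,n-j\}$. The order of vanishing is $1$ if $j<i$, and $0$ otherwise.

\noindent{\bf Type 2}: the fiber through a point $P\in\Delta_j$. The point $P$ is rational over $\Lambda$, and the part of $Z$ over $\pi(P)$ is $jP$. As $\Delta$ is reduced, $u$ is a local parameter of $C$ at $P$, while $v$ is a unit. Since $j\le n$, the image of $\VV_i$ in $\OO_{C,P}/(u^j)$ is the whole ideal $(u^{i-1})$. So $\ell_i=\max\{0,\,j-i+1\}$. The order of vanishing is $1$ if $j\ge i$, and $0$ otherwise.

From $\varepsilon_j=\delta_j+e_j-e_{j+1}+m$ we now obtain
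\[\deg\EE_i/\EE_{i+1}=(i-1)m-\sum_{j<i}\varepsilon_j-\sum_{j\ge i}\delta_j=e_i-e_1-\delta.\]
For $\EE'$ the only change is that the points of $\Delta_j$ have multiplicity $j-1$. Hence the inclusion $\EE_i/\EE_{i+1}\hookrightarrow\EE'_i/\EE'_{i+1}$ has divisor $\pi(\Delta_i)$, and
\[\deg\EE'_i/\EE'_{i+1}=f_i-e_1-\delta.\]
Twisting by $\OO(\delta+e_1)$, we obtain flags in $\pi_*L$ and $\pi_*L(\Delta)$ with successive quotients $\OO(e_i)$ and $\OO(f_i)$. For $j>i$ we have $H^1(\OO(e_j-e_i))=H^1(\OO(f_j-f_i))=0$. So both flags split, and the two splitting types are $e$ and $f$.

Choose splittings of these flags. At the generic point of $\PR^1$ both bundles are identified with the field $\Lambda(C)=\Lambda(x)[y]/(F)$. Under this identification $A$ is the identity and $B$ is multiplication by $-y$. Thus $A$ preserves the flags, and for $i\ge2$ the map $B$ sends step $i$ of the first flag into step $i-1$ of the second. This means that $(A,B)\in X^0\otimes\Lambda$. We have already seen that $A_{ii}$ has divisor $\pi(\Delta_i)$, so $\det A=\lambda c_0$ with $\lambda\in\Lambda^*$. The matrix $-A^{-1}B$ represents multiplication by $y$, so its characteristic polynomial is $F/c_0$. Hence $\det(yA+B)=\lambda F$, and it remains to divide the first rows by $\lambda$.
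\end{proof}

\begin{remark}\label{onto}
Take $\Lambda=K$, and let $C$ be any smooth irreducible curve in our linear system for which $\Delta$ is reduced. Its equation is split for a suitable choice of the coordinate $x$. Every decomposition \eqref{dec} can be refined to one with parts of degrees $\delta_1,\dots,\delta_n$. So $\sigma$ is surjective, and in particular $U^{e,f}(C)$ is not empty. For general $C$, nonemptiness is part of \cite[Theorem 1.5]{LV}, where it is obtained from the differential of $\psi$.
\end{remark}

\subsection{Proof of 2}
Let $F$ be the generic equation, so that $k$ is the field of rational functions in its coefficients. For $a\in\{0,1\}$ let $k^{(a)}$ be the splitting field of $F(a,y)$ in a fixed algebraic closure of $k$. For $i\ge1$ we have $\delta+im\ge1$. So, among the independent generators of $k$, we may replace the constant and the linear coefficient of $c_i$ by
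\[c_i(0)/c_0(0)\quad\textup{and}\quad c_i(1)/c_0(1).\]
Up to scalars, $F(0,y)$ and $F(1,y)$ are therefore generic monic polynomials with independent coefficients. They are separable, and their product has Galois group $S_n\times S_n$. In particular $k^{(0)}\cap k^{(1)}=k$.

Now let $t$ be a new variable, and let $\Lambda_1$ be the splitting field of $F(t,y)$ over $k(t)$. This polynomial is separable because $F(0,y)$ is, so $\Lambda_1$ is separable over $k$. Let $k_1$ be the algebraic closure of $k$ in $\Lambda_1$. For $a\in\{0,1\}$ the polynomial $F(a,y)$ has $n$ distinct roots. By Hensel's lemma, a place of $\Lambda_1$ over $t=a$ has residue field isomorphic to $k^{(a)}$. Thus $k_1$ embeds in both Galois extensions $k^{(0)}$ and $k^{(1)}$, and we get $k_1=k$. So $\Lambda_1$ is regular over $k$.

Regularity is preserved by extension of scalars and by tensor products. Hence
\[k_0\otimes_k\Lambda_1\otimes_k\dots\otimes_k\Lambda_1\qquad(N\textup{ copies of }\Lambda_1)\]
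is a domain, and its field of fractions $\Lambda$ is regular over $k_0$. The $N$ copies of $t$ are algebraically independent over $k_0$, so they are distinct and they are not roots of $c_0$. Thus $F$ is split over $\Lambda$.

\subsection{Proof of 3}
Consider the map
\[X\longrightarrow Q:=\bigoplus_{b=1}^sK[x]_{\le d_b},\qquad (A,B)\longmapsto(\det A_1,\dots,\det A_s).\]
We claim that it has a section. Let $I_b=\{p,\dots,q\}$ be a block. For $p\le i<q$ we have $f_i\ge e_{i+1}$, so \eqref{deg} allows a constant in position $(i,i+1)$. For $j\in I_b$ we have $f_q-e_j\ge\delta_j$. We may therefore take
\[A_b=\begin{pmatrix}
x^{\delta_p}&-1&&\\
&\ddots&\ddots&\\
&&x^{\delta_{q-1}}&-1\\
a_p&\dots&a_{q-1}&a_q
\end{pmatrix},\qquad \det A_b=\sum_{j=p}^q a_j\,x^{\delta_p+\dots+\delta_{j-1}},\]
where $\deg a_j<\delta_j$ for $j<q$ and $\deg a_q\le\delta_q$. Each polynomial of degree at most $d_b$ has a unique expression of this form, and the $a_j$ depend linearly on it. Setting $B$ and the remaining entries of $A$ equal to zero, we obtain the section.

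By Lemma \ref{point}, applied with $\Lambda=K(Q)$, the field $K(Q)$ is separably closed in $K(X)$. So $\det A$ has the same Galois group over these two fields. Over $K(Q)$ it is a product of generic polynomials of degrees $d_1,\dots,d_s$ with independent coefficients, and 3 follows.

\medskip
\emph{Proof of Theorem \ref{main}.} By 1 and 2 we may apply Lemma \ref{point} to $\psi:X\to Y$ with a field $\Lambda$ that is regular over $k_0$. This field is separable over $k$, so the general fiber $X_F$ is reduced.

The separable closure $k'$ of $k$ in $K(X)$ embeds in $\Lambda$, hence in $k_0$. Regard $k_0$ as a subfield of an algebraic closure of $K(X)$. As $k_0$ is Galois over $k$, we get $k'\subset k_0$, so $k'=k_0\cap K(X)$. On $X$ we have $c_0=\det A$. By 3 it follows that
\[\Gal(k_0/k')\cong\Gal\big(k_0K(X)/K(X)\big)\cong S_{d_1}\times\dots\times S_{d_s}.\]
Since $\Gal(k_0/k)=S_\delta$, we obtain $[k':k]=\mu(e,f)$.

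Thus for general $C$ the scheme $U^{e,f}(C)$ is reduced and has $\mu(e,f)$ irreducible components. The map $\sigma$ is locally constant, and by Remark \ref{onto} it takes exactly $\mu(e,f)$ values. So each of its fibers is a single component.\qed

\begin{remark}\label{sub}
Assume that $\delta=0$, so that $k_0=k$. The $\Lambda$-point used above lies in $X^0$, so Lemma \ref{point} applies to every linear subspace $X'$ with $X^0\subset X'\subset X$. It shows that $X'\cap X_F$ is nonempty and irreducible for general $F$. We will need this in Section 7.
\end{remark}

\section{Dimension}

The dimension of $U^{e,f}(C)$ is computed in \cite[Theorem 1.5]{LV}. We record it in a form that involves only the positions above the diagonal. Write $a_+=\max\{a,0\}$, and let $\tau(e)$ be the number of pairs $i<j$ with $e_i=e_j$.

\begin{proposition}\label{dim}
For general $C$, every component of $U^{e,f}(C)$ has dimension
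\[\rho(e,f):=\sum_{i<j}\big((f_i-e_j+1)_++(f_i-e_j+m+1)_+\big)-\tau(e)-\tau(f)-(n-1).\]
\end{proposition}
\begin{proof}
As $\psi$ is dominant, Theorem \ref{wood} shows that the dimension is
\[\dim X-\dim\Aut\OO(e)-\dim\Aut\OO(f)-\dim Y+2.\]
The positions $i<j$ contribute $\rho(e,f)+n-1$ to the first three terms. A position $i\ge j$ contributes
\[2(f_i-e_j+1)+m-(e_i-e_j+1)-(f_i-f_j+1)=\delta_i+\delta_j+m.\]
These last numbers add up to $(n+1)\delta+\binom{n+1}{2}m=\dim Y-(n+1)$.
\end{proof}

The variety $W^r_d(C)$ is the disjoint union of the loci $U^{e,f}(C)$ for which
\begin{equation}\label{rd}
\sum_i(e_i+1)=d+1-g,\qquad \sum_i(e_i+1)_+\ge r+1.
\end{equation}
So Theorem \ref{main} has the following consequence.

\begin{corollary}\label{top}
Let $C$ be general. Every irreducible component of $W^r_d(C)$ is the closure of a fiber of $\sigma$ in some $U^{e,f}(C)$. The number of components of maximal dimension is $\sum\mu(e,f)$, where the sum runs over the pairs which maximize $\rho(e,f)$ among the admissible pairs satisfying \eqref{rd}.
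\end{corollary}

\section{Examples}

In the first example the line bundles \eqref{L} fill the whole locus. The second compares the theorem with a known computation, and the third concerns a special curve.

\subsection{Example 1}
Let $m\ge1$ and assume that all $\varepsilon_i$ are zero. Then every block has one element and $\rho(e,f)=0$. For general $C$, the locus $U^{e,f}(C)$ consists of exactly $\delta!/(\delta_1!\cdots\delta_n!)$ reduced points. They are the line bundles
\[\OO_C\big((n-1)H+(\delta+e_1)\Phi-\Delta_1-2\Delta_2-\dots-n\Delta_n\big),\]
one for each decomposition of $\Delta$ with $\deg\Delta_i=\delta_i$.

\subsection{Example 2}
Let $m=n=3$, $\delta=2$ and $e=(-8,-4,-1)$. There are three admissible choices of $f$, and for each of them all blocks have one element:
\[\begin{array}{c|c|c|c}
f&(d_1,d_2,d_3)&\rho(e,f)&\mu(e,f)\\ \hline
(-7,-4,0)&(1,0,1)&0&2\\
(-7,-3,-1)&(1,1,0)&1&2\\
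(-6,-4,-1)&(2,0,0)&1&1
\end{array}\]
We find two points, two curves and one curve, in agreement with \cite[Example 1.4]{LV}.

\subsection{Example 3}
Assume that the characteristic is not 2. Let $m\ge2$, $\delta=0$, $n=4$ and
\[e=f=(0,\,m,\,2m-1,\,3m-1).\]
Then $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(0,1,0)$, $X=X^0$ and $\mu(e,f)=1$. Take $F=y^4-p(x)$, where $p$ has $4m$ distinct roots. It defines a smooth irreducible curve $C$, and we show that $U^{e,f}(C)$ is reducible.

Consider the open subset of $X_F$ on which $B_{23}$ has degree exactly one, and let $t$ be the root of $B_{23}$. At $x=t$ the matrix $yA+B$ is block triangular. Its lower right $2\times2$ minor, made monic, is therefore a factor $y^2+ay+b$ of $y^4-p(t)$. So the regular functions $a$ and $b$ satisfy
\[a(a^2-2b)=0.\]
Every monic quadratic factor $q_t$ arises in this way. Indeed, in the proof of Proposition \ref{constr} we have $\EE_3=(x-t)\VV_3$ near $t$. The fiber of $\EE_3$ at $t$ is thus a $K[y]$-submodule of the fiber of $\EE$, isomorphic to $K[y]/(q_t)$. Hence $B_{23}(t)=0$ and the monic minor is $q_t$, while $B_{23}\ne0$ because $F$ is irreducible.

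Now let $\zeta^4=p(t)\ne0$. The factor with roots $\zeta,-\zeta$ has $a^2-2b\ne0$, and the factor with roots $\zeta,\sqrt{-1}\,\zeta$ has $a\ne0$. So $X_F$ is reducible.

\section{Curves in $\PR^2$}

\subsection{Splitting loci}
Let $m=1$ and $\delta=0$. Contracting $D$ to the point $(0:1:0)$ identifies $Y$ with the space of forms of degree $n$ in $S=K[x,y,z]$, and $\pi$ with the projection from this point. We have $\Delta=0$ and $f=e$, and admissibility means that $e_{i+1}-e_i\le1$ for all $i$. Theorem \ref{main} and Proposition \ref{dim} become:

\begin{theorem}\label{plane}
Let $C$ be a general plane curve of degree $n$, and assume that $e_{i+1}-e_i\le1$ for all $i$. Then $U^e(C)$ is reduced and irreducible, of dimension $g-\#\{i<j~:~e_j-e_i\ge2\}$. Every irreducible component of $W^r_d(C)$ is the closure of exactly one of these loci.
\end{theorem}

In particular, two components of $W^r_d(C)$ are equal as soon as their general members have the same function $j\mapsto h^0(L(j))$. For divisors we obtain the following.

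\begin{corollary}
On a general plane curve, the effective divisors with a given Hilbert function form an irreducible family, provided there are any.
\end{corollary}
\begin{proof}
The Hilbert function of $Z\subset C$ is $j\mapsto h^0(\OO_C(j))-h^0(\OO_C(j)(-Z))$. Fixing it amounts to fixing the splitting type $e$ of $\OO_C(-Z)$. By Serre duality, $h^0(L^{-1})=h^1(L(n-3))$ is constant on $U^e(C)$. So the family is a projective bundle over $U^e(C)$.
\end{proof}

\subsection{Plane septics}
Theorem \ref{plane} does not say which splitting loci lie in the closure of others, but it can be enough to list the components. Let $C$ be a general curve of degree 7, so that $g=15$. The splitting types that occur in $W^2_{14}(C)$ are:
\[\begin{array}{l|c}
\qquad\qquad e&\dim U^e(C)\\ \hline
(-2,-2,-2,-1,0,0,0)&6\\
(-3,-2,-1,-1,0,0,0)&7\\
(-2,-2,-2,-1,-1,0,1)&7\\
(-3,-2,-1,-1,-1,0,1)&5\\
(-3,-2,-2,-1,0,0,1)&4\\
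(-3,-3,-2,-1,0,1,1)&2\\
(-4,-3,-2,-1,0,1,2)&0
\end{array}\]
As $W^2_{14}(C)$ is a degeneracy locus, all its components have dimension at least $15-3\cdot3=6$. The first locus is open in $W^2_{14}(C)$, since it is given there by $h^0(L)=3$ and $h^0(L(-1))=h^1(L(1))=0$. By Theorem \ref{plane} there are exactly three components, of dimensions 6, 7 and 7.

In \cite[Example 1.2]{LV} it is asked how many of the first three loci contain the fourth in their closure. The answer is two. Consider the closed irreducible subsets
\[V_1=\{\OO_C(2)(Z_2-Z_1)\},\qquad V_2=\{\OO_C(3)(-Z)\},\qquad V_3=\{\OO_C(1)(Z)\}\]
of $W^2_{14}(C)$, where $Z_1,Z_2,Z$ run through the effective divisors of degrees $3,3,7$. Their dimensions are 6, 7 and 7. The sets $V_2$ and $V_3$ are given by $h^1(L(1))>0$ and $h^0(L(-1))>0$. So they are the closures of the second and third locus, and both contain the fourth.

By Riemann--Roch, $h^0(\OO_C(1)(Z_2))=3$. Hence an isomorphism $\OO_C(2)(Z_2-Z_1)\cong\OO_C(1)(Z)$ forces $Z+Z_1$ to be the sum of $Z_2$ and a line section. This is impossible for general $Z_1$ and $Z_2$, so $V_1\not\subset V_3$. By Serre duality also $V_1\not\subset V_2$. Thus $V_1$ is the closure of the first locus. The same equality of divisors shows that if $\OO_C(1)(Z)\in V_1$, then $Z$ has a collinear subscheme of length 4. Now let $Z$ be a divisor of degree 7 lying on a smooth conic. It imposes independent conditions on cubics, so $\OO_C(1)(Z)$ has three sections. This bundle lies in $V_2\cap V_3$, hence in the fourth locus, but it does not lie in $V_1$.

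\section{Betti strata}

We keep the notation of Section 6.1. For a line bundle $L$ on a smooth plane curve $C$, let $\beta_{i,j}(L)$ be the graded Betti numbers of the $S$-module $\Gamma(L)=\bigoplus_jH^0(L(j))$. They determine the Hilbert function of $\Gamma(L)$, so fixing them refines the stratification by splitting type. We will read them from the ranks of the constant blocks of a nonminimal presentation. This is the method applied to Hilbert--Burch matrices in \cite{CV} and \cite[Section 7]{Co}.

If $L\in U^e(C)$, then $\Gamma(L)$ is a free $K[x,z]$-module with generators in degrees $-e_i$. After homogenizing the pair \eqref{AB} with respect to $z$, the variable $y$ acts on this module by $-A^{-1}B$. So there is a free resolution
\begin{equation}\label{res}
0\longrightarrow\bigoplus_{i=1}^nS(e_i-1)\xrightarrow{~yA+B~}\bigoplus_{i=1}^nS(e_i)\longrightarrow\Gamma(L)\longrightarrow0.
\end{equation}
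Let $n_j$ be the number of indices $i$ with $e_i=-j$, and let $J$ be the set of $j$ such that $n_j$ and $n_{j-1}$ are both positive. Denote by $B^{(j)}$ the $n_j\times n_{j-1}$ submatrix of $B$ formed by the rows with $e_i=-j$ and the columns with $e_i=1-j$. Its entries are constants. Tensoring \eqref{res} with $K$ gives
\[\beta_{0,j}(L)=n_j-\rank B^{(j)},\qquad \beta_{1,j}(L)=n_{j-1}-\rank B^{(j)}.\]
If $B^{(j)}=0$ for some $j\in J$, then $yA+B$ is block triangular and $C$ is reducible. So the ranks $r_j$ of these matrices satisfy
\begin{equation}\label{ranks}
1\le r_j\le\min\{n_j,n_{j-1}\}\qquad\textup{for all }j\in J.
\end{equation}
For a vector $r=(r_j)_{j\in J}$ we define
\begin{align*}
U^e(C,r)&:=\{L\in U^e(C)~:~\rank B^{(j)}=r_j\textup{ for all }j\in J\},\\
U^e(C,\le r)&:=\{L\in U^e(C)~:~\rank B^{(j)}\le r_j\textup{ for all }j\in J\}.
\end{align*}
The nonempty sets $U^e(C,r)$ are exactly the Betti strata of $\Pic(C)$.

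\begin{theorem}\label{betti}
Let $C$ be a general plane curve, let $e$ be admissible and let $r$ satisfy \eqref{ranks}. Then $U^e(C,r)$ is nonempty and irreducible, and its closure in $U^e(C)$ is $U^e(C,\le r)$. If $L\in U^e(C,r)$, the codimension of this stratum in $U^e(C)$ is
\[\sum_j\beta_{0,j}(L)\,\beta_{1,j}(L).\]
\end{theorem}
\begin{proof}
Let $X_{\le r}\subset X$ be defined by the conditions $\rank B^{(j)}\le r_j$. The entries of the matrices $B^{(j)}$ are distinct coordinates of $X$. So $X_{\le r}$ is the product of an affine space and of generic determinantal varieties. It is irreducible, of codimension
\[c(r)=\sum_{j\in J}(n_j-r_j)(n_{j-1}-r_j).\]

Let $X'\subset X_{\le r}$ be the linear space on which each $B^{(j)}$ vanishes outside its last $r_j$ rows. For a pair in $X^0$, only the lower left entry of $B^{(j)}$ can be nonzero. As $r_j\ge1$, we get $X^0\subset X'$. By Remark \ref{sub}, the set $X'\cap X_F$ is nonempty and irreducible for general $F$.

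The matrices $B^{(j)}$ occupy disjoint groups of rows, and $G$ contains the constant row operations within each group. So every $G$-orbit in $X_{\le r}$ meets $X'$. Rescaling a row preserves $X'$, and therefore $U^e(C,\le r)$ is the image of $X'\cap X_F$. Thus it is nonempty and irreducible.

Since $X_{\le r}$ dominates $Y$, its intersection with a general $X_F$ has codimension $c(r)$ in $X_F$. By Theorem \ref{wood}, the set $U^e(C,\le r)$ is closed of codimension $c(r)$ in $U^e(C)$. The number $c(r)$ strictly increases when some $r_j$ decreases. So the complement of $U^e(C,r)$ in $U^e(C,\le r)$ is a finite union of proper closed subsets, and $U^e(C,r)$ is open and dense in $U^e(C,\le r)$. Finally, $c(r)=\sum_j\beta_{0,j}(L)\beta_{1,j}(L)$, because the terms with $j\notin J$ vanish.
\end{proof}

\begin{remark}
A homogeneous square matrix over $S$ with no nonzero constant entries, whose determinant is an equation of the smooth curve $C$, is a minimal presentation of $\Gamma(L)$ for a line bundle $L$ on $C$ (see \cite{Be}). If the degrees of the rows and columns are fixed, the classes of such matrices under graded row and column operations are the points of one Betti stratum. So Theorem \ref{betti} says that the minimal determinantal representations of a general plane curve with given degrees form an irreducible family, whenever they exist.
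\end{remark}

\end{document}
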